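\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\del}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{An elementary approach to multigraded linear strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of Brown--Erman's theorem on the existence and uniqueness of strongly linear strands and of the multigraded Linear Syzygy Theorem.
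\end{abstract}

\maketitle

\section{Introduction}

Over a standard graded polynomial ring, the first row of a Betti table singles out a subcomplex of the minimal free resolution, its linear strand; see \cite[Chapter 7]{Eis}. When the variables have different degrees, as they may in the Cox ring of a toric variety, Betti numbers no longer tell us which maps are linear. Brown--Erman \cite{BE} showed that a linear strand nevertheless exists, and that it is computed by the Bernstein--Gel'fand--Gel'fand (BGG) correspondence. Their construction has since been applied to curves in weighted projective spaces \cite{Np} and implemented in \texttt{Macaulay2} \cite{BBG}. The goal of this paper is to derive their main theorem from three textbook facts: Nakayama's Lemma, the comparison theorem for free resolutions, and the exactness of the Koszul complex.

\subsection*{Results}
Let $\kk$ be a field and $A$ an abelian group. Let $S=\kk[x_0,\dots,x_n]$ be positively $A$-graded, so that some homomorphism $\theta\colon A\to\mathbb Z$ is positive on the degree of each variable. Write $W$ for the $\kk$-span of the variables. We use the terminology of \cite[\S\S1, 4]{BE}.

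\begin{defn}\label{def}
A complex $C$ of graded free $S$-modules is \defi{strongly linear} if it has a homogeneous basis in which all entries of the differentials lie in $W$. In other words, $C_i=S\otimes N_i$ for graded vector spaces $N_i$, and the differential sends $N_i$ into $W\otimes N_{i-1}$. A subcomplex $C\subseteq F$ is \defi{quasi-split} if each $C_i$ is a direct summand of $F_i$.
\end{defn}

The following is \cite[Theorem 1.3]{BE}, with a slightly stronger uniqueness statement.

\begin{thm}[see Theorem \ref{main} below]\label{intromain}
Suppose the graded $S$-module $M$ is generated in degree $\zero$, and let $F$ be its minimal free resolution.
\begin{enumerate}
\item Among the strongly linear, quasi-split subcomplexes of $F$ there is a maximal one, $L$, and each of them is carried into $L$ by an automorphism of $F$. In particular, $L$ is unique up to an automorphism of $F$.
\item In the notation of \S\ref{background}, we have $L\cong\LL(K)$ for
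\[
K=\ker\Big(M_\zero\otimes\omega_E\xrightarrow{\ \sum_j x_j\otimes e_j\ }\RR(M)\Big).
\]
\end{enumerate}
\end{thm}

The complex $L$ is the \defi{strongly linear strand} of $F$. In \cite[Theorem 4.3]{BE}, its uniqueness is formulated up to isomorphism of complexes. As a subset of $F$ it need not be unique; see Example \ref{notunique}.

The only earlier proof we know is the one in \cite{BE}. It reconstructs all of $F$ from $\RR(M)$, using the multigraded BGG adjunction of \cite{HHW} and the Basic Perturbation Lemma. It then proves maximality by means of differential modules over an exterior algebra, a formula for the unit of the adjunction, and an identification of the homology of $\RR$ with Tor. We use none of these. Our starting point is that the generators of each term of $\LL(K)$ are exactly the linear syzygies on the preceding term (Lemma \ref{key}). Because they are independent, any comparison map $\LL(K)\to F$ is split injective. Because they include every linear syzygy, any strongly linear, quasi-split subcomplex of $F$ maps to $\LL(K)$, and a homotopy extends this map to an automorphism of $F$.

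Two of these ideas are classical. The proof of split injectivity, by reduction modulo the square of the maximal ideal, is Serre's \cite[Chapter IV, Appendix I]{Ser}; he used it to embed the Koszul complex in the minimal resolution of the residue field. The description of a linear strand by iterated linear syzygies is familiar in the standard graded case; see \cite[Chapter 7]{Eis} and \cite[\S1]{HKS}. Our contribution is to observe that these ideas, with the homotopy argument, suffice for every positive grading.

\medskip

We also give a direct proof of the principal application, \cite[Theorem 1.4]{BE}. Here $R_\zero(M)$ is the variety of rank one linear syzygies (Notation \ref{rankone}).

\begin{thm}[see Theorem \ref{LST} below]\label{introLST}
If the module $M$ in Theorem \ref{intromain} is finitely generated, then $L_p=0$ for all $p>\max\{\dim M_\zero-1,\ \dim R_\zero(M)\}$.
\end{thm}

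For the standard grading this is Green's Linear Syzygy Theorem \cite{Gre}, \cite[Theorem 7.1]{Eis}. The proof in \cite{BE} adapts Green's, which uses exterior minors and the Eagon--Northcott complex, and it needs a separate induction on the variables when $\dim R_\zero(M)\ge\dim M_\zero$. We keep a dimension count of the kind Green uses and replace the rest by the depth sensitivity of one Koszul complex. This argument occupies \S\ref{LSTsection} and plays no part in the proof of Theorem \ref{intromain}.

\subsection*{Notation}
We set $\fm=(x_0,\dots,x_n)$. Tensor products are over $\kk$ and carry the total $A$-grading. In \S\S\ref{background}--\ref{mainsection}, maps preserve degrees, and modules are $A$-graded and bounded below with respect to $\theta$, but not necessarily finitely generated. Nakayama's Lemma holds for such modules. In particular, a map of free modules is split injective (resp.\ bijective) if it is injective (resp.\ bijective) modulo $\fm$.

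We write $d$ for the differential of a minimal free resolution $F$ of $M$ and $\epsilon\colon F_0\to M$ for its augmentation. Thus $d(F)\subseteq\fm F$. The \defi{comparison theorem} is the following statement. If $G$ is a complex of free modules in nonnegative homological degrees, then any map $G_0\to M$ that kills the image of $G_1$ lifts to a chain map $G\to F$, and any two lifts are homotopic.

\section{Background on the complex $\LL(K)$}\label{background}

We need the BGG functors only as formulas, which we now spell out. Let $\Lambda=\bigwedge W$, and let $e_j\colon\Lambda^i\to\Lambda^{i-1}$ be contraction with the functional dual to $x_j$. These operators make $\Lambda$ a module over the exterior algebra $E=\bigwedge(e_0,\dots,e_n)$, free on the generator $x_0\wedge\dots\wedge x_n$. This identifies $\Lambda$ with $\omega_E=\Hom_\kk(E,\kk)$. The object $\RR(M)$ of \cite[\S2]{BE} is then the Koszul complex $M\otimes\Lambda$, with differential $\delta=\sum_j x_j\otimes e_j$.

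Fix $a\in A$, and define $K=\bigoplus_{i\ge0}K_i$ by
\begin{equation}\label{K}
K_i=\ker\big(M_a\otimes\Lambda^i\xrightarrow{\ \delta\ }M\otimes\Lambda^{i-1}\big).
\end{equation}
Since $\delta e_j=-e_j\delta$, this is an $E$-module; it is called $K_a(M)$ in \cite{BE}. The complex $L=\LL(K)$ is given by
\[
L_i=S\otimes K_i,\qquad \del(s\otimes\xi)=\sum_{j=0}^n x_js\otimes e_j\xi ,
\]
so it is strongly linear. As $K_0=M_a$, multiplication gives a map $\mu\colon L_0\to M$. A \defi{linear cycle} in $L_i$ is an element of $W\otimes K_i$ that is killed by $\del$ if $i>0$, or by $\mu$ if $i=0$.

\begin{lemma}\label{key}
For $i\ge1$, the differential $\del$ maps $K_i$ bijectively onto the linear cycles in $L_{i-1}$.
\end{lemma}

\begin{proof}
For $i=1$, both spaces are the kernel of the multiplication $W\otimes M_a\to M$, and $\del$ just exchanges the tensor factors. Let $i\ge2$. Elements of $\del(K_i)$ are clearly linear cycles. Exactness of the Koszul complex on the variables gives an exact sequence
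\[
0\to M_a\otimes\Lambda^i\xrightarrow{\ \del\ }W\otimes M_a\otimes\Lambda^{i-1}\xrightarrow{\ \del\ }\Sym^2W\otimes M_a\otimes\Lambda^{i-2}.
\]
So a linear cycle in $L_{i-1}$ has the form $\sum_j x_j\otimes e_j\xi$ for a unique $\xi\in M_a\otimes\Lambda^i$. Its coefficients $e_j\xi$ lie in $K_{i-1}$, whence $e_j\delta\xi=-\delta e_j\xi=0$ for all $j$. Since $i-1\ge1$, the only element of $M\otimes\Lambda^{i-1}$ killed by every $e_j$ is zero. Thus $\delta\xi=0$, that is, $\xi\in K_i$.
\end{proof}

\section{Existence and uniqueness of the strongly linear strand}\label{mainsection}

Theorem \ref{intromain} is the case $a=\zero$ of the next result, which also contains \cite[Theorem 4.3]{BE}.

\begin{thm}\label{main}
Let $M$ be generated in degree $a$, let $F$ be its minimal free resolution, and let $L=\LL(K)$, with $K$ as in \eqref{K}.
\begin{enumerate}
\item The map $\mu$ lifts to a chain map $\iota\colon L\to F$, and any such lift identifies $L$ with a quasi-split subcomplex of $F$.
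\item Fix this identification. If $C\subseteq F$ is strongly linear and quasi-split, then there is an automorphism $g$ of the complex $F$ such that $g\equiv\id\pmod\fm$ and $g(C)\subseteq L$.
\item $L$ is maximal among the strongly linear, quasi-split subcomplexes of $F$. Every maximal one is the image of $L$ under an automorphism of $F$.
\end{enumerate}
\end{thm}

In (2), the summand $g(C)$ of $F$ is necessarily a summand of $L$, so $C$ is isomorphic to a quasi-split subcomplex of $L$. If $F$ is itself strongly linear, then taking $C=F$ gives $F=L$.

\begin{example}\label{notunique}
Give the variables of $S=\kk[x,y,z]$ degrees $1,1,3$, and let $M=S/(x,y^2,z)$. Then $F$ is the exterior algebra on generators $b_1,b_2,b_3$ mapping to $x,y^2,z$, and $L$ is the Koszul complex on $x,z$. The homogeneous element $b_3'=b_3+xb_2-y^2b_1$ also maps to $z$. The subalgebras generated by $b_1,b_3$ and by $b_1,b_3'$ are therefore both images of lifts of $\mu$. They are distinct, and both are maximal, so the automorphism in (3) cannot be omitted.
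\end{example}

\subsection{Proof of Theorem \ref{main}(1)}
Lemma \ref{key} gives $\mu\del=0$, so a lift $\iota$ exists by the comparison theorem. We show by induction that each $\iota_i$ is injective modulo $\fm$, and hence split injective. For $i=0$, the reduction of $\iota_0$ is the map $M_a\to F_0/\fm F_0\cong M/\fm M$, which is injective because $(\fm M)_a=0$.

Let $i\ge1$, and suppose $\xi\in K_i$ satisfies $\iota(\xi)\in\fm F_i$. Since $F$ is minimal,
\[
\iota(\del\xi)=d\iota(\xi)\in\fm^2F_{i-1}.
\]
Applying a left inverse of $\iota_{i-1}$ gives $\del\xi\in\fm^2L_{i-1}$. But $\del\xi\in W\otimes K_{i-1}$, and $W\cap\fm^2=0$. So $\del\xi=0$, and $\xi=0$ by Lemma \ref{key}. \qed

\subsection{Proof of Theorem \ref{main}(2)}
Write $C_i=S\otimes N_i$ as in Definition \ref{def}. We first construct a chain map $u\colon C\to L$ with $u(N_i)\subseteq K_i$ and $\mu u_0=\epsilon|_{C_0}$. As a summand of $F_0$, the module $C_0$ is generated in degree $a$. So $\epsilon$ sends $N_0$ into $M_a=K_0$, and this defines $u_0$. Suppose $u$ has been defined in homological degrees less than $i$. For $c\in N_i$, we have $dc\in W\otimes N_{i-1}$, and $dc$ is killed by $d$ (or by $\epsilon$, if $i=1$). Hence $u(dc)$ is a linear cycle. By Lemma \ref{key} there is a unique $u(c)\in K_i$ with $\del u(c)=u(dc)$. Extending $S$-linearly defines $u_i$.

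Now $u\colon C\to L\subseteq F$ and the inclusion $C\subseteq F$ both lift $\epsilon|_{C_0}$. By the comparison theorem, there are maps $h\colon C_i\to F_{i+1}$ such that
\[
u(c)=c+(dh+hd)(c)\qquad\text{for all }c\in C.
\]
Extend $h$ to each $F_i$ by zero on a complement of $C_i$, and set $g=\id_F+dh+hd$. This is a chain map. It is the identity modulo $\fm$ because $F$ is minimal, so it is an automorphism. It agrees with $u$ on $C$, so $g(C)\subseteq L$. \qed

\subsection{Proof of Theorem \ref{main}(3)}
Let $C$ and $g$ be as in (2). If $L\subseteq C$, then $c-g(c)\in C\cap\fm F=\fm C$ for all $c\in C$. Thus $C=L+\fm C$, and $C=L$ by Nakayama's Lemma. This shows that $L$ is maximal. In any case $C$ lies in the strongly linear, quasi-split subcomplex $g^{-1}(L)$, so $C=g^{-1}(L)$ if $C$ is maximal. \qed

\begin{remark}
We used that $M$ is generated in degree $a$ only to know that $(\fm M)_a=0$ and that $C_0$ is generated in degree $a$. Theorem \ref{main} therefore holds for any $M$ and $a$ with $(\fm M)_a=0$, provided one considers only subcomplexes whose zeroth term is generated in degree $a$. This characterizes the $a$-strongly linear strands, which are defined by the formula $\LL(K)$ in \cite[Definition 5.4]{BE}.
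\end{remark}

\section{A direct proof of the Linear Syzygy Theorem}\label{LSTsection}

\begin{notation}\label{rankone}
When $M_a$ is finite dimensional, $R_a(M)\subseteq W\otimes M_a$ denotes the affine variety of tensors $w\otimes v$ such that $wv=0$ in $M$. Its dimension is taken over an algebraic closure of $\kk$.
\end{notation}

Since $L_p=S\otimes K_p$, the following result implies Theorem \ref{introLST}, as well as the more general \cite[Theorem 6.2]{BE}.

\begin{thm}\label{LST}
Let $M$ be a graded $S$-module, and suppose $m=\dim M_a$ is finite. Set $\ell=\max\{m-1,\ \dim R_a(M)\}$. Then the space $K_p$ of \eqref{K} is zero for all $p>\ell$.
\end{thm}

We may assume that $m\ge1$ and that $\kk$ is algebraically closed. Let $v_1,\dots,v_m$ be a basis of $V=M_a$. Let $U\subseteq M$ be the vector space spanned by the products $x_jv_t$, and put $T=\Sym(U)$. The polynomial ring $B=T[y_1,\dots,y_m]$ is the coordinate ring of $U^*\times V$, and it contains the bilinear forms
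\[
f_j=\sum_{t=1}^m(x_jv_t)\,y_t,\qquad\text{that is,}\qquad f_j(\lambda,v)=\lambda(x_jv)\qquad(0\le j\le n).
\]
For a $B$-module $Q$, write $H_i(f;Q)$ for the homology of the Koszul complex $Q\otimes\Lambda$ with differential $\sum_j f_j\otimes e_j$. Passing from this complex to the cohomology of projective space, as we do below, is the standard geometric route to complexes of Eagon--Northcott type, going back to Kempf; see \cite[Chapters 5--6]{Wey}.

We use depth sensitivity in the following form \cite[Theorem 1.6.17 and Corollary 2.1.4]{BH}. If $n+1$ elements of a Cohen--Macaulay ring generate a proper ideal of codimension at least $q$, then their Koszul homology vanishes in homological degrees greater than $n+1-q$.

\begin{lemma}\label{count}
Let $J\subseteq\{1,\dots,m\}$ be nonempty, and let $B_J=B[y_t^{-1}:t\in J]$. Then $H_i(f;B_J)=0$ for $i>\ell+1-m$.
\end{lemma}

\begin{proof}
Let $V_c$ be the locally closed set of nonzero $v\in V$ whose annihilator in $W$ has dimension $c$. We claim that $\dim V_c+c\le\ell+1$ whenever $V_c$ is nonempty. For $c=0$ this holds because $m\le\ell+1$. For $c\ge1$, the pairs $(w,v)$ with $v\in V_c$, $w\ne0$, and $wv=0$ form a variety of dimension $\dim V_c+c$. It maps to $R_a(M)$ by $(w,v)\mapsto w\otimes v$, with fibers of dimension at most one, and the claim follows.

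For $v\in V_c$, the equations $f_j(\lambda,v)=0$ impose $n+1-c$ independent linear conditions on $\lambda$. So the common zero locus of the $f_j$ in $U^*\times(V\setminus\{0\})$ has codimension at least
\[
\min_c\,\big\{(m-\dim V_c)+(n+1-c)\big\}\ \ge\ m+n-\ell .
\]
Now apply depth sensitivity to the regular ring $B_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LST}]
The \v Cech complex on $y_1,\dots,y_m$ gives an exact sequence
\[
0\to B\to\bigoplus_{|J|=1}B_J\to\cdots\to\bigoplus_{|J|=m}B_J\to Q\to0,
\]
where $Q$ is the free $T$-module on the Laurent monomials in $y_1,\dots,y_m$ whose exponents are all negative. Break it into short exact sequences. Since $p>\ell$, Lemma \ref{count} gives $H_{p-m+|J|}(f;B_J)=0$ for all nonempty $J$. The $m$ connecting maps therefore compose to an injection
\[
H_p(f;Q)\hookrightarrow H_{p-m}(f;B).
\]
Give $T$ degree $0$, each $y_t$ degree $1$, and $\Lambda^i$ degree $i$. The Koszul differentials and connecting maps preserve this grading, and $B\otimes\Lambda^{p-m}$ lies in degrees at least $p-m$. Hence $H_p(f;Q)$ vanishes in degree $p-m-1$.

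Now let $\xi=\sum_t v_t\otimes\xi_t\in K_p$. Set $\eta=(y_1\cdots y_m)^{-1}$, and consider
\[
\zeta=\sum_t y_t^{-1}\eta\otimes\xi_t\ \in\ Q\otimes\Lambda^p,
\]
which has degree $p-m-1$. In $Q$ we have $y_s\cdot y_t^{-1}\eta=0$ for $s\ne t$, so $f_j\cdot y_t^{-1}\eta=(x_jv_t)\eta$. The differential of $\zeta$ is thus
\[
\sum_{j,t}(x_jv_t)\eta\otimes e_j\xi_t=\eta\cdot\delta(\xi)=0 .
\]
It follows that $\zeta$ is a boundary. Each $f_j$ lies in the ideal $UB$, so $\zeta\in UQ\otimes\Lambda^p$. But the monomials $y_t^{-1}\eta$ belong to a $T$-basis of $Q$, so they are linearly independent modulo $UQ$. Therefore every $\xi_t$ is zero, and $\xi=0$.
\end{proof}

\end{document}
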